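# Late-Time Attractors of Interacting Scalar Fields in Luminal Einstein scalar Gauss Bonnet Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark energy scalar $\phi$, coupled to the Gauss-Bonnet (GB) term through $f(\phi)$ and interacting with coherent scalar dark matter, has been reported on numerical evidence to approach a stable de Sitter state when the speed $c_T$ of gravitational waves is fixed to unity. We determine analytically when this is true. The condition $c_T=1$ gives $\dot f=m_1a$, and for $m_1\neq0$ the usual de Sitter point repels, whatever the interaction. A different attractor exists, on which $\phi$ climbs its potential $V$ and the GB density parameter grows like the scale factor. For $m_1>0$, a convex increasing $V$ and a monotone dark matter mass $m_\psi(\phi)$, we prove that a future-complete solution tends to de Sitter if and only if both $\int^\infty d\phi/V_{,\phi}$ and $\int^\infty m_\psi\,dV/V^5$ converge. We give an explicit set of initial data whose solutions are complete and free of ghost and gradient instabilities for all future time. For the exponential interaction of Hussain et al., de Sitter is the attractor exactly when $m_1>0$, $\lambda>0$ and $n_c<8$, and an accelerated scaling solution replaces it for $n_c>8$. For their power-law interaction the condition is $m_1>0$ and $\lambda>0$, which excludes the fitted sign of $\lambda$. In both models the de Sitter attractor is also nonlinearly stable against homogeneous perturbations with $f(\phi)$ held fixed, and $c_T$ returns to unity dynamically.

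## 1 Introduction

Observations show that the expansion of the Universe is accelerating [1], and recent baryon acoustic oscillation data suggest that the dark energy responsible may evolve [2]. This has renewed interest in models where dark energy and dark matter are both fields and exchange energy. A heavy oscillating scalar behaves as cold dark matter [3], and an interaction potential makes its mass depend on the dark energy field [4].

The dark energy field may also couple to the Gauss-Bonnet (GB) invariant, giving Einstein-scalar-Gauss-Bonnet (EsGB) gravity. This coupling changes the speed $c_T$ of gravitational waves, which GW170817 fixes to unity to about one part in $10^{15}$ [5]. A common response is to impose $c_T=1$ on the background, which requires $\ddot f=H\dot f$ [6]. We call such solutions *luminal*.

The late-time fate of luminal solutions has remained unsettled. Terente Díaz et al. [7] found by linearization that, for an exponential potential without interaction, the de Sitter point is a saddle. Hussain et al. added an interaction with a dark matter fluid [8] and then with a dark matter scalar [9]. In [9] they fitted two models to data and reported a stable de Sitter phase in both, from integrations extending five e-folds into the future. Fier et al. [10] examined ghost and gradient stability epoch by epoch, and noted that the tensor kinetic coefficient grows during dark energy domination. More recent studies [11, 12] drop exact luminality and treat particular weak couplings numerically. Outside the luminal setting, de Sitter points with a constant field have been classified through an effective potential [13], and examples with a rolling field have been obtained by reconstruction [14, 15].

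In this work we give a necessary and sufficient condition for luminal solutions to approach de Sitter expansion. It covers a class of potentials and interactions, and requires neither a small GB coupling nor initial data near a fixed point. The attractor lies at infinity in the usual phase space, so a critical point analysis cannot detect it. We also address a question that the luminal system cannot answer. Each of its trajectories defines a different function $f(\phi)$, so comparing two trajectories compares two theories. We prove that the attractor persists when the theory is held fixed. Our use of the monotonicity of $H$, and our proof of slow roll, follow the approach of Rendall in general relativity [16].

The paper is organized as follows. Sec. 2 presents the theory and Sec. 3 the background equations. The global dynamics is determined in Sec. 4, and stability in the covariant theory is treated in Sec. 5. Sec. 6 applies the results to the fitted models, and Sec. 7 concludes. The longer proofs are in Appendix A.

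## 2 Coupled Einstein-scalar-Gauss-Bonnet gravity

In units $8\pi G=1$, the action is [9]

$$
S=\int d^4x\sqrt{-g}\left[\frac R2+f(\phi)\mathcal G-\frac12(\nabla\phi)^2-V(\phi)-\frac12(\nabla\psi)^2-\frac12m_\psi^2(\phi)\psi^2\right]+S_{\rm M},
\tag{2.1}
$$

where $\mathcal G$ is the GB invariant, $m_\psi^2=m^2+\xi(\phi)$, and $S_{\rm M}$ describes baryons and radiation. We take $V$ and $m_\psi$ to be smooth and positive. The two models of [9] are

$$
V=V_0e^{\lambda\phi^2/2},\qquad
\text{Model I: }\ \xi=Me^{n_c\lambda\phi^2/2},\qquad
\text{Model II: }\ \xi=M\phi^{n_c},
\tag{2.2}
$$

with $V_0,m,M>0$. In Model II we take $\phi>0$ and $\dot\phi>0$, as in the initial data of [9].

As in [9], we average over the rapid oscillations of $\psi$. Its pressure then vanishes, and its density and the force it exerts on $\phi$ are [4]

$$
\rho_\psi=n_0\,m_\psi(\phi)\,a^{-3},\qquad F=n_0\,m_{\psi,\phi}\,a^{-3},
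\tag{2.3}
$$

with $n_0>0$ constant. The integrated density is printed in [9] with $m_\psi^2$ in place of $m_\psi$, but the autonomous system solved there uses the force (2.3). All our results concern this averaged system.

## 3 The background equations

Consider an expanding flat FLRW metric. A prime denotes $d/dN$, with $N=\ln a$. Define

$$
K=\tfrac12\dot\phi^2,\qquad \epsilon=-\frac{H'}{H},\qquad \mu\equiv\Omega_{\rm GB}=8H\dot f,\qquad \nu=\frac{\mu}{1+\mu},
$$

so that $w_{\rm eff}=-1+2\epsilon/3$. The field equations are [9, 17]

$$
3H^2(1+\mu)=\rho\equiv K+V+\rho_\psi+\rho_b+\rho_r,
\tag{3.1}
$$

$$
\epsilon=\epsilon_\rho+\frac{\alpha_T}2,\qquad
\epsilon_\rho\equiv\frac{3K+\frac32(\rho_\psi+\rho_b)+2\rho_r}{\rho},\qquad
\alpha_T\equiv c_T^2-1=\frac{8(\ddot f-H\dot f)}{1+\mu},
\tag{3.2}
$$

$$
\ddot\phi+3H\dot\phi+V_{,\phi}+F=24H^4(1-\epsilon)f_{,\phi},
\tag{3.3}
$$

with $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$.

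### 3.1 The luminal system

Setting $\alpha_T=0$ gives

$$
\dot f=m_1a,\qquad \mu=\gamma aH,\qquad \gamma\equiv8m_1.
\tag{3.4}
$$

We assume $m_1\neq0$, since otherwise the GB term drops out. Because $f_{,\phi}\dot\phi=m_1a$, the velocity $\dot\phi$ cannot vanish while $f_{,\phi}$ is finite. After a reflection of $\phi$ if necessary, we have $\dot\phi>0$. The equations reduce to

$$
\phi'=\frac{\sqrt{2K}}{H},\qquad H'=-\epsilon H,\qquad \epsilon=\epsilon_\rho,
\tag{3.5}
$$

where $K>0$ is determined by (3.1). This is the autonomous system of [9] in different variables. Conversely, each solution of (3.5) defines a smooth coupling by $f(\phi(t))=m_1\int a\,dt$, and solves (3.1)–(3.3) with that coupling.

Let $k=K/\rho$. Then $0<k<1$ and $0<\epsilon<3$, so $H$ decreases. Direct differentiation gives

$$
\mu'=(1-\epsilon)\mu,\qquad \frac{\rho'}{\rho}=-2\epsilon+(1-\epsilon)\nu,\qquad \phi'^2=6k(1+\mu),
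\tag{3.6}
$$

$$
K'=-6K+(1-\epsilon)\nu\rho-(V_{,\phi}+F)\phi',
\tag{3.7}
$$

$$
k'=-(6-2\epsilon)k+(1-\epsilon)\nu(1-k)-(V_{,\phi}+F)\frac{\phi'}{\rho}.
\tag{3.8}
$$

A subscript $i$ denotes an initial value. We call a solution *complete* if it exists for all $N\ge N_i$, and hence for all future cosmic time. We call it *asymptotically de Sitter* if, in addition, $H\to H_\infty>0$.

**Lemma 1.** *If a luminal solution is not complete, then $K\to0$ at its endpoint and $f_{,\phi}$ diverges. For $m_1>0$ this requires $\epsilon\ge1$ at the endpoint.*

*Proof.* On a finite interval of $N$, the function $H$ is monotone and bounded away from zero. Hence $\rho$, $K$ and $\phi'$ are bounded, and $\phi$, $H$ and $K$ have limits. If the limit of $K$ were positive, the solution would extend. Thus $K\to0$, and $f_{,\phi}=m_1a/\dot\phi$ diverges. By (3.7), $K'$ tends to $(1-\epsilon)\nu\rho$, and this limit cannot be positive. For $m_1>0$ we have $\nu>0$, so $\epsilon\geq1$. ∎

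Termination does occur for $m_1>0$. By (3.7), it is enough that $\epsilon_i>1$ and $K_i$ be sufficiently small.

## 4 Dynamics of the averaged system

The first equation of (3.6) does not involve the interaction. It shows that a critical point with $\mu\neq0$ has $\epsilon=1$, and that an accelerating critical point with $\mu=0$ repels at the rate $1-\epsilon$. No interaction can therefore stabilize the de Sitter saddle found in [7]. Two further obstructions hold globally.

**Proposition 2.** *(a) If $m_1<0$, then $H<1/(|\gamma|a)$. If also $V\ge V_0>0$, every solution terminates with $a\le2/(3|\gamma|\sqrt{V_0})$.*

*(b) If $m_1>0$ and $V\le V_{\max}$, then $3\gamma aH^3<\max(\rho_i,3V_{\max})$.*

*Proof.* (a) Since $\rho>0$, Eq. (3.1) gives $-1<\mu<0$. Moreover,

$$
\rho=\frac{3\mu^2(1+\mu)}{\gamma^2a^2}\le\frac{4}{9\gamma^2a^2},
\tag{4.1}
$$

and $\rho>V$ gives the bound on $a$.

(b) By (3.2), $\epsilon\ge\frac32(1-V/\rho)$. Hence $\rho\ge3V_{\max}$ implies $\epsilon\ge1$, and then $\rho'<0$ by (3.6). It follows that $\rho\le\max(\rho_i,3V_{\max})$. Finally, $3\gamma aH^3<\rho$ by (3.1). ∎

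A de Sitter future thus requires $m_1>0$ and an unbounded potential. Our main result says how fast the potential must grow, and how fast the dark matter mass may grow with it.

**Theorem 3.** *Let $m_1>0$. Suppose that, for large $\phi$, $V_{,\phi}>0$, $V_{,\phi\phi}\ge0$, $m_\psi$ is monotone and $m_{\psi,\phi}$ is bounded below. Then every complete luminal solution has $\phi\to\infty$ and $\mu\to\infty$. It is asymptotically de Sitter if and only if*

$$
I_1=\int^\infty\frac{d\phi}{V_{,\phi}}<\infty
\qquad\text{and}\qquad
I_2=\int^\infty\frac{m_\psi V_{,\phi}}{V^5}\,d\phi<\infty .
\tag{4.2}
$$

*In that case*

$$
w_{\rm eff}\to-1,\qquad \frac{\Omega_{\rm GB}}{a}\to\gamma H_\infty,\qquad \frac Va\to3\gamma H_\infty^3 .
\tag{4.3}
$$

The proof is given in Appendix A.1. The criterion does not depend on the initial data or on the size of $m_1$. For example, with a constant dark matter mass and $V\sim\phi^p$, $p\ge1$, it holds exactly when $p>2$.

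The mechanism can be read from (3.7). During acceleration the GB term supplies energy to $\phi$, which stores it by climbing the potential. The effective squared Planck mass $1+\mu$ grows at the same rate as $V$, so $H$ can level off. The integral $I_1$ controls the decrease of $H$ caused by the kinetic energy, and $I_2$ controls the decrease caused by dark matter.

We next identify solutions that are complete.

**Proposition 4.** *Let $m_1>0$ and $\epsilon_i<1$. Suppose that $V_{,\phi}\ge0$ and $2V_{,\phi}+n_0a_i^{-3}m_{\psi,\phi}\ge0$ for all $\phi\ge\phi_i$. Then the solution is complete, and*

$$
\epsilon\le\max(\epsilon_i,\epsilon_*),\qquad \epsilon_*=\frac{7-\sqrt{13}}6\simeq0.566 .
\tag{4.4}
$$

*Proof.* The hypotheses give $2V_{,\phi}+F\ge0$ for all $a\ge a_i$. Differentiating $\epsilon\rho$ with the help of (3.6) and (3.7), we obtain

$$
\epsilon'=-\epsilon(3-2\epsilon)+(3-\epsilon)(1-\epsilon)\nu-9k-\frac{2\rho_r}{\rho}-\frac{3\phi'}{2\rho}\,(2V_{,\phi}+F).
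\tag{4.5}
$$

For $\epsilon\le1$, the bound $\nu<1$ yields $\epsilon'<3\epsilon^2-7\epsilon+3$. The right-hand side is non-positive on $[\epsilon_*,1]$, which proves (4.4). Lemma 1 then excludes termination. ∎

### 4.1 Model I: $\xi=Me^{n_c\lambda\phi^2/2}$

For $m_1<0$ or $\lambda\le0$, Proposition 2 excludes a de Sitter future. Let $m_1>0$ and $\lambda>0$. Theorem 3 applies and $I_1$ converges. The mass $m_\psi$ is bounded for $n_c\le0$ and grows like $V^{n_c/2}$ for $n_c>0$. Hence $I_2$ converges exactly when $n_c<8$. On the resulting attractor, (4.3) gives $\phi\simeq\sqrt{2N/\lambda}$.

The attractor can also be found beyond this threshold.

**Theorem 5.** *In Model I with $m_1>0$, $\lambda>0$ and $n_c\ge8$, every complete luminal solution has $H\to0$ and*

$$
\epsilon\to\frac{n_c-8}{3(n_c-2)},\qquad \frac{\rho_\psi}{\rho}\to\frac{2(n_c-8)}{9(n_c-2)} .
\tag{4.6}
$$

The proof is given in Appendix A.2. For $n_c>8$ the Universe accelerates forever, with dark matter retaining a finite share of the energy.

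To apply Proposition 4 when $\phi_i\ge0$, note that

$$
2V_{,\phi}+F=\lambda\phi\left(2V+\frac{n_c}{2}\frac{\xi}{m_\psi^2}\rho_\psi\right).
$$

The hypotheses on $V$ and $m_\psi$ therefore hold for all $n_c\ge0$. For $n_c<0$ it suffices that $|n_c|\rho_\psi\le4V$ initially, because $m_\psi$ decreases and $V$ increases with $\phi$.

### 4.2 Model II: $\xi=M\phi^{n_c}$

Proposition 2 again excludes $m_1<0$ and $\lambda\le0$. For $m_1>0$ and $\lambda>0$, the mass grows at most as a power of $\phi$, so both integrals converge. Every complete solution is then asymptotically de Sitter, for any $n_c$.

In this model $F=n_c\xi\rho_\psi/(2\phi m_\psi^2)$. Proposition 4 therefore applies to all accelerating data if $n_c\ge0$, and to those with $|n_c|\rho_\psi\le4\lambda\phi^2V$ if $n_c<0$.

## 5 Stability in the covariant theory

### 5.1 Ghost and gradient conditions

For EsGB gravity with minimally coupled matter, the kinetic coefficients and the scalar sound speed are [17, Eqs. (2.9), (2.14) and (2.15)]

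$$
q_T=1+\mu,\qquad q_S=2\left(q_T+96H^4f_{,\phi}^2\right),\qquad
c_S^2=\frac{q_T-32(2+c_T^2+6w_{\rm eff})H^4f_{,\phi}^2}{q_T+96H^4f_{,\phi}^2}.
\tag{5.1}
$$

The interaction $\xi(\phi)\psi^2/2$ contains no derivatives, so it does not change the kinetic and gradient terms that determine these quantities. By (3.1), $q_T$ and $q_S$ are positive. Since $96H^4f_{,\phi}^2/q_T=\nu^2/(4k)$, luminal solutions have

$$
c_S^2=1-\frac{4\epsilon}{3}\,\frac{\nu^2}{\nu^2+4k},
\tag{5.2}
$$

which is equivalent to the expression in [10].

Combining (5.2) with (4.4) gives a global statement. *Every solution covered by Proposition 4 with $\epsilon_i\le3/4$ is free of ghosts and has $0<c_S^2<1$ for all future time.* This remains true when $\Omega_{\rm GB}$ becomes large.

### 5.2 Perturbations at fixed coupling function

We now fix $f(\phi)$ and perturb the initial data. The perturbed solutions obey (3.1)–(3.3) and are in general not luminal.

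**Theorem 6.** *Assume the hypotheses of Theorem 3 and $I_1<\infty$. Suppose also that, for large $\phi$, $VV_{,\phi\phi}/V_{,\phi}^2$ is bounded and*

$$
|m_{\psi,\phi}|\le CV^{3-\eta}V_{,\phi}\qquad\text{for some }0<\eta<3 .
\tag{5.3}
$$

*Take a complete luminal solution, which then has $H\to H_\infty>0$, and fix $f$ to be the coupling it defines. Every solution of (3.1)–(3.3) with sufficiently close initial data is complete and satisfies*

$$
H\to H_\infty,\qquad w_{\rm eff}\to-1,\qquad c_T\to1,
$$

*with the same value of $H_\infty$.*

The proof is given in Appendix A.3. The hypotheses hold in every de Sitter case of Secs. 4.1 and 4.2. For Model I this follows from $|m_{\psi,\phi}|\le\frac12|n_c|\,m_\psi V_{,\phi}/V$ and $n_c<8$. For Model II it follows because $m_{\psi,\phi}$ grows at most as a power of $\phi$.

## 6 Results

Table 1 collects the late-time behaviour of both models.

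| Parameters | Model | Future of luminal solutions |
|---|---|---|
| $m_1<0$, $\lambda\ge0$ | I, II | All terminate in finite time |
| $m_1<0$, $\lambda<0$ | I, II | $H=O(a^{-1})$, no de Sitter |
| $m_1>0$, $\lambda\le0$ | I, II | $H=O(a^{-1/3})$, no de Sitter |
| $m_1>0$, $\lambda>0$, any $n_c$ | II | de Sitter |
| $m_1>0$, $\lambda>0$, $n_c<8$ | I | de Sitter |
| $m_1>0$, $\lambda>0$, $n_c=8$ | I | $w_{\rm eff}\to-1$, but $H\to0$ |
| $m_1>0$, $\lambda>0$, $n_c>8$ | I | $w_{\rm eff}\to-1+\dfrac{2(n_c-8)}{9(n_c-2)}$ |

**Table 1.** Apart from the first row, each entry describes all complete solutions. In the last four rows these include an open set of initial data, by Proposition 4.

**Model I.** The analysis of [9] uses $m_1>0$, positive present values of $\phi$ and $\dot\phi$, and negligible $K$. Its priors are $\Omega_\phi\ge0.5$, $0\le\lambda\le4$ and $-1.5\le n_c\le5.5$. For $\lambda>0$, all these data satisfy the conditions of Sec. 4.1, so they are complete and asymptotically de Sitter. At the best fits $\Omega_\phi\simeq0.70$, which gives $\epsilon\simeq0.45$ today. Eqs. (4.4) and (5.2) then imply $c_S^2>0.24$ for all future time.

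**Model II.** The fits of [9] have $\lambda<0$. By Proposition 2, none of them is asymptotically de Sitter, however small $|\lambda|$ and $m_1$ are.

These effects lie beyond the range integrated in [9]. Eq. (3.6) gives $\mu\le\mu_0e^N$, where $\mu_0$ is the present value. For the reported $\mu_0\lesssim10^{-25}$, the GB density parameter stays below unity until at least $N\simeq57$, whereas the integrations stop at $N=5$.

The attractor is also compatible with a standard past. Take Model I with $0\le n_c<8$ and any $N_1<0$. At $\lambda=m_1=0$, the system is $\Lambda$CDM plus a free field with $\dot\phi=ca^{-3}$. Choose $c>0$ small and $\phi>0$ today. Since $K>0$ on $[N_1,0]$, the solution depends continuously on $\lambda$, $m_1$ and the data. For small positive $\lambda$ and $m_1$, it therefore stays as close to $\Lambda$CDM as desired on that interval, with $c_S^2$ close to one. Proposition 4 applies from $N=0$ onwards. This gives an open set of luminal histories that pass through the radiation and matter eras, have no ghost or gradient instability on $[N_1,\infty)$, and end in de Sitter expansion.

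## 7 Conclusions

We have determined when luminal EsGB cosmologies with interacting scalar dark matter approach de Sitter expansion. For a nonzero GB coupling, the usual de Sitter point is never the attractor. It is replaced by a state in which the potential and the effective squared Planck mass both grow like the scale factor. For the class of models in Theorem 3, complete solutions reach this state exactly when the two integrals (4.2) converge. Under the additional conditions of Theorem 6, it is stable with $f(\phi)$ fixed and restores $c_T=1$ dynamically.

For the models of [9], this proves the de Sitter future of the fitted Model I, gives its sharp threshold $n_c=8$, and disproves the de Sitter future of the fitted Model II.

Our analysis uses the averaged description of dark matter and takes the classical equations to hold at large $\phi$. Nonlinear stability is proved for homogeneous perturbations, while for inhomogeneous ones we establish the ghost and gradient conditions. We have not repeated the fits to data. Removing the averaging and treating nonlinear inhomogeneities remain open problems.

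## Appendix A: Stability analysis of the interacting models

Below, $C$ and $c$ denote positive constants that may change from line to line.

### A.1 Proof of Theorem 3

We use one elementary fact. Suppose $g\ge0$ is integrable on a half-line and $g'\le C+h$, with $h\ge0$ integrable. Then $g\to0$. Indeed, if $g(N)\ge2\theta>0$ at a sufficiently late $N$, then $g\ge\theta$ on $[N-\theta/(2C),N]$. Integrability forbids this from happening at arbitrarily late times.

**Step 1: $\mu\to\infty$ and $\phi\to\infty$.** The potential has a positive lower bound on $[\phi_i,\infty)$. The equality in (4.1) holds for either sign of $\gamma$, so $\mu\to\infty$ and $\nu\to1$. Also, $(\rho_b+\rho_r)/\rho$ decays exponentially in $N$.

Suppose $\phi$ is bounded. Then $\phi'$ is integrable, and so is $k\le\sqrt k\le\phi'/\sqrt6$. Eq. (3.8) gives $k'\le1+C\phi'$, so $k\to0$. Since also $\rho_\psi\to0$, we have $\epsilon\to0$ and $V/\rho\to1$. But then $\rho'/\rho\to1$ by (3.6), which contradicts the boundedness of $V$.

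**Step 2: $I_1<\infty$ implies $\int k\,dN<\infty$ and $k\to0$.** At late times $V_{,\phi}\ge c$ and $F\ge-Ca^{-3}$, so $F\ge-V_{,\phi}/2$. Eqs. (3.7) and (3.8) then give

$$
K'\le\rho-\tfrac12V_{,\phi}\phi',\qquad k'\le1 .
\tag{A.1}
$$

Introduce the positive function

$$
J=\frac{H\dot\phi^3}{2\rho V_{,\phi}}=k\,\frac{H^2\phi'}{V_{,\phi}} .
$$

Its logarithmic derivative is

$$
\frac{J'}{J}=\frac{3K'}{2K}+\epsilon-(1-\epsilon)\nu-\frac{V_{,\phi\phi}}{V_{,\phi}}\phi'\le\frac{3K'}{2K}+5,
$$

where we used $\epsilon<3$ and convexity. Inserting (A.1), $H^2\phi'^2=2k\rho$ and $k<1$, we find

$$
J'\le\frac{13}{2}\frac{H^2\phi'}{V_{,\phi}}-\frac32k .
\tag{A.2}
$$

Since $H\le H_i$ and $J>0$, integration gives $\int k\,dN<\infty$. With $k'\le1$, it follows that $k\to0$.

**Step 3: sufficiency.** Assume (4.2). Since $H\le H_i$, Eq. (3.1) gives $V\le\rho\le Ca$. With $u=\ln V$, it follows that

$$
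\frac{\rho_\psi}{\rho}\le Cm_\psi e^{-4u}.
\tag{A.3}
$$

Now $I_2=\int^\infty m_\psi e^{-4u}du$, and $m_\psi$ is monotone in $u$. Hence

$$
\sum_je^{-4j}\max_{j\le u\le j+1}m_\psi<\infty .
\tag{A.4}
$$

In particular, $\rho_\psi/\rho\to0$. Together with Step 2, this gives $\epsilon\to0$, $V/\rho\to1$ and $\rho'/\rho\to1$. Therefore $u(N+2)-u(N)\to2$, so the increasing function $u$ spends at most two e-folds in each late interval $[j,j+1]$. By (A.3) and (A.4), $\rho_\psi/\rho$ is integrable in $N$.

All terms in $\epsilon$ are now integrable, so $H_\infty=H_i\exp(-\int\epsilon\,dN)>0$. The limits (4.3) follow from (3.1) and (3.4).

**Step 4: necessity.** Assume $H_\infty>0$. Then $\epsilon$ is integrable, and so are $k$, $\rho_\psi/\rho$ and $1-V/\rho\le2\epsilon/3$. Each late interval $[N-1,N]$ thus contains a point where $V\ge\rho/2$. Since $V$ increases and $\rho/a\to3\gamma H_\infty^3$, there are positive constants $c_1$ and $c_2$ such that, at late times,

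$$
c_1e^N\le V\le c_2e^N .
\tag{A.5}
$$

If $m_\psi$ is non-increasing, $I_2$ clearly converges. Otherwise, by (A.5), the contribution to $I_2$ from $j\le N\le j+1$ is at most

$$
Ce^{-4j}\,m_\psi\big|_{N=j+1}\le C\int_{j+1}^{j+2}\frac{\rho_\psi}{\rho}\,dN,
$$

which is summable in $j$.

For $I_1$, choose $L>0$ with $c_1e^L\ge2c_2$. Put $\phi_j=\phi(jL)$ and $\Delta_j=\phi_{j+1}-\phi_j$. Eq. (A.5) gives $V(\phi_j)-V(\phi_{j-1})\ge\frac12c_1e^{jL}$. By convexity, $V_{,\phi}\ge c_1e^{jL}/(2\Delta_{j-1})$ for $\phi\ge\phi_j$, so

$$
\int_{\phi_j}^{\phi_{j+1}}\frac{d\phi}{V_{,\phi}}\le Ce^{-jL}\Delta_{j-1}\Delta_j\le Ce^{-jL}\left(\Delta_{j-1}^2+\Delta_j^2\right).
$$

The Cauchy–Schwarz inequality and (3.6) give

$$
\Delta_j^2\le6L\int_{jL}^{(j+1)L}k(1+\mu)\,dN\le Ce^{jL}\int_{jL}^{(j+1)L}k\,dN .
$$

Summing over $j$ proves $I_1<\infty$. ∎

### A.2 Proof of Theorem 5

Here $I_2$ diverges, so $H\to0$ by Theorem 3. Since $I_1$ converges, Steps 1 and 2 above give $V\to\infty$, $\nu\to1$ and $k\to0$. Put $s=n_c/2\ge4$ and $X=\rho_\psi/V$. For a constant $A>0$,

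$$
X=AV^{s-1}a^{-3}\,(1+o(1)),\qquad \rho=V(1+X)(1+o(1)).
$$

Consequently,

$$
Y\equiv\ln\left(A\rho^{s-1}a^{-3}\right)=\ln X+(s-1)\ln(1+X)+o(1).
$$

As a function of $\ln X$, the expression $\ln X+(s-1)\ln(1+X)$ is an increasing bijection of $\mathbb R$ with slope at least one. Inverting it gives

$$
\frac{\rho_\psi}{\rho}=\frac{X}{1+X}+o(1)=h(Y)+o(1),\qquad \epsilon=\frac32h(Y)+o(1),
$$

where $h$ is a continuous increasing bijection from $\mathbb R$ to $(0,1)$. Eq. (3.6) gives $\rho'/\rho=1-3\epsilon+o(1)$, so

$$
Y'=-\frac92(s-1)\,[h(Y)-h_*]+o(1),\qquad h_*=\frac{2(s-4)}{9(s-1)} .
$$

Fix $\theta>0$. At late times, $Y'\le-c$ wherever $h(Y)\ge h_*+\theta$, and $Y'\ge c$ wherever $h(Y)\le h_*-\theta$. Hence $h(Y)\to h_*$, also in the case $h_*=0$. This is (4.6). ∎

### A.3 Proof of Theorem 6

Integrating (5.3) gives $m_\psi\le CV^{4-\eta}$. Thus $I_2<\infty$, and the reference solution obeys (4.3).

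**Step 1: identities at fixed $f$.** Define

$$
\Gamma=\frac{24H^4f_{,\phi}}{V_{,\phi}},\qquad \delta=\frac{H\dot\phi}{V_{,\phi}},\qquad E(\phi)=\frac{V^2f_{,\phi\phi}}{V_{,\phi}^3f_{,\phi}} .
$$

The definition of $\mu$ and Eq. (3.1) give $\nu\rho=3H^2\mu=\Gamma V_{,\phi}\phi'$. Therefore

$$
\phi'=\frac{\nu\rho}{\Gamma V_{,\phi}},\qquad
\delta=\frac{H^2\nu\rho}{\Gamma V_{,\phi}^2},\qquad
k=\frac{\nu\delta}{2\Gamma}.
\tag{A.6}
$$

When $\mu\neq0$, the definition of $\alpha_T$ reads $\ddot f/\dot f=H(1+\alpha_T/\nu)$. Expanding $\ddot f=f_{,\phi}\ddot\phi+f_{,\phi\phi}\dot\phi^2$ gives

$$
\frac{\ddot\phi}{V_{,\phi}}=\delta\left(1+\frac{\alpha_T}{\nu}\right)-\left(\frac{H\nu\rho}{\Gamma V}\right)^2E .
$$

Substituting this and $\alpha_T=2(\epsilon-\epsilon_\rho)$ into (3.3), we obtain

$$
\left(\Gamma+\frac{2\delta}{\nu}\right)\epsilon=\Gamma-1-\frac{F}{V_{,\phi}}-\left(4-\frac{2\epsilon_\rho}{\nu}\right)\delta+\left(\frac{H\nu\rho}{\Gamma V}\right)^2E .
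\tag{A.7}
$$

**Step 2: asymptotics of the coupling.** On the reference solution, $k$ and $\epsilon$ tend to zero, while $\nu$ and $V/\rho$ tend to one. By (5.3), $F/V_{,\phi}=O(a^{-\eta})$. Let $\chi=V_{,\phi}\phi'/\rho$, so that $\chi^2=2kV_{,\phi}^2/(\rho H^2)$. Then

$$
(\ln\chi)'=\frac{k'}{2k}+\frac{VV_{,\phi\phi}}{V_{,\phi}^2}\frac{\rho}{V}\chi-\frac{\rho'}{2\rho}+\epsilon .
$$

With (3.8), this becomes

$$
2k\,(\ln\chi)'=1-\chi+o(1)(1+\chi).
$$

Since $0<k<1$, the comparison argument of Appendix A.2 gives $\chi\to1$. Hence $\Gamma=\nu/\chi\to1$, and (A.6) shows that $\delta\to0$ and $V/V_{,\phi}^2\to0$. Eq. (A.7) then gives $E\to0$.

The reference solution covers all large values of $\phi$. We have thus established three properties of the functions $V$ and $f$ themselves:

$$
\frac{24H_\infty^4f_{,\phi}}{V_{,\phi}}\to1,\qquad \frac{V}{V_{,\phi}^2}\to0,\qquad E\to0\qquad(\phi\to\infty).
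\tag{A.8}
$$

**Step 3: a trapping region.** Put $Z=V^{3-\eta}a^{-3}$, and choose $0<\sigma<1/2$ with $(3-\eta)(1-\sigma)^{-4}\le3-\eta/2$. Consider any solution of the fixed theory in the region

$$
a\ge1,\qquad \phi\ge\phi_1,\qquad Z\le Z_1,\qquad k\le\tfrac12,\qquad |H/H_\infty-1|\le\sigma .
\tag{A.9}
$$

Let $\mathcal R$ denote any term bounded in absolute value by $C[Z+\vartheta(\phi)]$, where $\vartheta(\phi)\to0$ as $\phi\to\infty$. All bounds are uniform for $n_0$, $a^3\rho_b$ and $a^4\rho_r$ near their reference values.

By (5.3), both $F/V_{,\phi}$ and $(\rho_\psi+\rho_b+\rho_r)/V$ are $O(Z)$. For small $Z_1$ this gives $V\le\rho\le3V$, and so $\nu=1-3H^2/\rho=1+\mathcal R$. By (A.8), $\Gamma=(H/H_\infty)^4+\mathcal R$. Eq. (A.6) then gives $\delta=\mathcal R$ and $k=\mathcal R$. It follows that $\rho/V=1+\mathcal R$ and $\epsilon_\rho=\mathcal R$.

Eqs. (A.6) and (A.7) now reduce to

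$$
\epsilon=1-\frac{H_\infty^4}{H^4}+\mathcal R,\qquad \frac{V'}{V}=\frac{H_\infty^4}{H^4}+\mathcal R .
\tag{A.10}
$$

Consequently,

$$
(H^4)'=-4\left(H^4-H_\infty^4\right)+\mathcal R,\qquad (\ln Z)'\le-\frac\eta2+\mathcal R .
\tag{A.11}
$$

For $\phi_1$ large and $Z_1$ small, the region (A.9) is forward invariant. Indeed, $\phi$ increases, $Z$ decays exponentially, $k$ stays below $1/4$, and the flow points inwards at $|H/H_\infty-1|=\sigma$.

Solving (3.2) and (3.3) for $\dot H$ and $\ddot\phi$ involves only the denominator $1+\mu+96H^4f_{,\phi}^2$, which is positive. The evolution is therefore a regular system of ordinary differential equations. By (A.10), $V'/V$ lies between two positive constants, so solutions in (A.9) are complete and have $\phi\to\infty$. Thus $\mathcal R\to0$ along them. Eqs. (A.10) and (A.11) give $H\to H_\infty$ and $\epsilon\to0$, and hence $\alpha_T=2(\epsilon-\epsilon_\rho)\to0$.

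Finally, the reference solution has $Z=O(a^{-\eta})$ and enters the interior of (A.9) in finite time. By continuous dependence on initial data, so does every sufficiently close solution. ∎
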